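% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=1200
\TagsOnRight
\NoBlackBoxes
\def\CC{{\Bbb C}}
\def\HH{{\Bbb H}}
\def\PP{{\Bbb P}}
\def\ddb{i\partial\overline\partial}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\PSL{\operatorname{PSL}_2({\Bbb R})}

\topmatter
\title
The mapping problem for real-analytic domains in complex surfaces
\endtitle
\subjclass 32H40, 32V25, 32T35 \endsubjclass
\abstract
We solve the mapping problem for Takeuchi 1-convex domains with connected real-analytic boundary in arbitrary complex surfaces. A biholomorphic map between two such domains extends holomorphically past the boundary, unless both are modelled near the boundary on the bidisc and the map exchanges the two factors. The exception does occur, and it shows that the Diederich--Forn\ae ss index of a Stein domain in a projective surface is not a biholomorphic invariant.
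\endabstract
\endtopmatter
\document

\heading 0. Introduction\endheading

Let $D$ be a relatively compact domain in a complex surface $X$, bounded by a connected real-analytic hypersurface $M$. Fix a Hermitian metric $\omega$ on $X$ and a smooth defining function $\delta$ which is positive on $D$. The same objects for a second domain $D'\subset X'$ will carry primes.

The {\it mapping problem} asks whether a biholomorphic map $f\:D\to D'$ must extend to the boundary. In $\CC^n$ it goes back to Fefferman's theorem \cite{F}. For bounded real-analytic domains the answer is positive, by \cite{DP1} when $n=2$ and by the recent work \cite{E} for all $n$. In other ambient manifolds it is negative: Barrett \cite{B} found biholomorphic domains with inequivalent boundaries. The positive results depend on the absence of complex curves in the boundary. They therefore say nothing about Levi-flat boundaries, which are plentiful in projective surfaces and whose existence in $\PP^2$ is a long-standing question.

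We will answer the problem under the standard convexity assumption for such domains. Following \cite{DO2}, we call $D$ {\it Takeuchi 1-convex} if $\delta$ can be chosen so that
$$
\ddb(-\log\delta)\ge c\,\omega\quad\text{in $D$ near $M$},\qquad c>0.\tag 0.1
$$
This holds for all pseudoconvex domains in $\CC^2$ and in $\PP^2$ \cite{T}. If $M$ is Levi-flat, each of its points has holomorphic coordinates $(t,x)$, ranging over a bidisc, in which $D=\{y>0\}$, where $y=\im t$. Such a chart will be called a {\it box}. In a box we write $\delta=ye^{\phi}$, so that
$$
\ddb(-\log\delta)=\frac{i\,dt\wedge d\overline t}{4y^2}-\ddb\phi.\tag 0.2
$$
Thus (0.1) means that $-\phi$ is strictly subharmonic on the leaves of $M$, that is, the normal bundle of the Levi foliation is positive along the leaves. In an algebraic surface this is so whenever the foliation has no transverse invariant measure \cite{Cg}.

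Let $\HH$ be the upper half-plane. We say that $D$ is {\it of bidisc type} if a neighbourhood of $M$ has an atlas of holomorphic charts $(u,v)$, with values in $\PP^1\times\HH$, such that $D$ corresponds to $\HH\times\HH$ and the transition maps belong to $\PSL\times\PSL$. A map between two such domains {\it exchanges the factors} if, near the boundary, it is locally of the form $(u,v)\mapsto(Av,Bu)$ with $A,B\in\PSL$.

\proclaim{Theorem} Let $D$ and $D'$ be Takeuchi 1-convex domains with connected real-analytic boundaries in complex surfaces, and let $f\:D\to D'$ be biholomorphic. Then exactly one of the following holds.
\medskip
\noindent{\rm (i)} $f$ extends to a biholomorphic map between neighbourhoods of $\overline D$ and $\overline{D'}$.

\noindent{\rm (ii)} $D$ and $D'$ are of bidisc type, $f$ exchanges the factors, and $f$ has a limit at no point of $M$.
\endproclaim

{\bf Remark.} The surfaces need not be compact, K\"ahler or Stein. Only the Levi-flat case requires new arguments. Boundaries that are merely $C^\infty$ are not treated here.
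\medskip

Alternative (ii) is realized by the disc bundles studied in \cite{DO1}, \cite{DO2}.
\medskip

{\bf Example 1.} Let $\Sigma=\HH/\Gamma$ and $\Sigma'=\HH/\Gamma'$ be closed hyperbolic surfaces of the same genus. Let $\gamma\mapsto\gamma'$ be the isomorphism $\Gamma\to\Gamma'$ induced by an orientation-reversing diffeomorphism. Define $X$ and $X'$ as the quotients of $\PP^1\times\HH$ by the actions
$$
(u,v)\mapsto(\gamma'u,\gamma v)\qquad\text{and}\qquad(u,v)\mapsto(\gamma u,\gamma'v).
$$
These are ruled surfaces over $\Sigma$ and $\Sigma'$. The images $D$, $D'$ of $\HH\times\HH$ are of bidisc type, and $f(u,v)=(v,u)$ maps one onto the other.

To check (0.1), let $w\:\HH\to\HH$ be the harmonic map with $w(\gamma v)=\gamma'w(v)$. It is a diffeomorphism \cite{SY}. Put
$$
\delta=\frac{\im u\,\im w(v)}{|u-\overline{w(v)}|^2}.\tag 0.3
$$
For real $u$ we have $-\phi=b\circ w$, where $b$ is a Busemann function centred at $u$. The Hessian of $b$ is the hyperbolic metric minus $db^2$. Since $w$ is harmonic,
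$$
-\Delta\phi=|\beta|^2>0,\tag 0.4
$$
where $\beta$ is the component of $dw$ tangent to the horocycles. The same argument applies to $D'$. Finally, a compact curve in $D$ would have degrees of opposite signs over $\Sigma$ and $\Sigma'$. So there is no such curve, and $D$ is Stein. \qed
\medskip

\proclaim{Corollary 1} In the situation of the theorem, $f$ extends holomorphically if $X=\PP^2$. It also extends if $M$ is neither a Seifert manifold nor a torus bundle over the circle. In general $D$ has at most two boundaries: if two maps $f_1\:D\to D_1$ and $f_2\:D\to D_2$ as in the theorem do not extend, then $f_2\circ f_1^{-1}$ does.
\endproclaim

The {\it Diederich--Forn\ae ss index} $\operatorname{DF}(D)$ is the supremum of those $\eta\in(0,1)$ for which $-\delta^\eta$ is strictly plurisubharmonic near $M$ for some choice of $\delta$. It is preserved by biholomorphic maps that extend to diffeomorphisms of the closures (see \cite{Y} and, for manifolds, \cite{AY}). Without such an extension it can change by an arbitrarily large factor.

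\proclaim{Corollary 2} For every $N$ there are biholomorphic Stein domains $D$, $D'$, with real-analytic boundaries in projective surfaces, such that $\operatorname{DF}(D)>N\operatorname{DF}(D')>0$.
\endproclaim

The theorem becomes false if (0.1) is weakened to pseudoconvexity.
\medskip

{\bf Example 2.} Let $C$ be an elliptic curve, $\Delta$ the unit disc and $D=C\times\Delta\subset C\times\PP^1$. Let $k$ be a holomorphic function on $\Delta$ with the unit circle as natural boundary. The automorphism $(z,\zeta)\mapsto(z+k(\zeta),\zeta)$ satisfies neither (i) nor (ii). \qed
\medskip

Several classical ideas enter the proof. The two alternatives are separated by the scaling method \cite{P}, and the invariance of the Levi foliation in case (i) is a version of an argument of Remmert and Stein \cite{RS}. The construction of the charts in case (ii) is close in spirit to Ghys's rigidity theorem for Anosov foliations \cite{G}. In Section 2, positivity of a normal bundle forces a formal series to converge, as it does in \cite{CG}.

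\heading 1. Proof of Theorem\endheading

Throughout, $c$ and $C$ denote positive constants. A {\it collar} is a set $\{0<\delta<\delta_0\}$ with $\delta_0$ small. It is connected, and it may be shrunk without mention.

When $M$ is Levi-flat, the coordinates of two boxes are related by
$$
\tilde t=\tau(t),\qquad \tilde x=\xi(t,x),\tag 1.1
$$
where $\tau$ is real and $\tau'>0$ on the real axis. Hence the curves $t=\text{const}$ define a holomorphic foliation $\Cal F$ near $M$. All holomorphic extensions in the Levi-flat case will come from the next statement.

\proclaim{Proposition 1.1} Suppose that $M$ is Levi-flat and that {\rm (0.1)} holds. Let boxes $U_j$ cover $M$. Let $h_j$ be locally H\"older continuous functions on $U_j\cap\overline D$, holomorphic in $U_j\cap D$, with $\partial h_j/\partial x\ne0$ on $U_j\cap M$. Assume that near each $q\in M\cap U_j\cap U_l$ we have $h_j=G(t,h_l)$, where $G$ is holomorphic in a neighbourhood of $(t(q),h_l(q))$. Then every $h_j$ extends holomorphically across $M$.
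\endproclaim

{\bf Remark.} We postpone the proof to Section 2. From the present section it uses only Lemmas 1.4(a) and 1.6, which do not involve $f$.
\medskip

The first two lemmas adapt known arguments (see \cite{OS}, \cite{DF}, \cite{E}).

\proclaim{Lemma 1.2} For some $\eta\in(0,1)$ the functions $-\delta^\eta$ and $-(\delta')^\eta$ are plurisubharmonic in collars, and
$$
\delta'\circ f\le C\delta^\eta,\qquad \delta\le C(\delta'\circ f)^\eta.\tag 1.2
$$
\endproclaim

\demo{Proof} Let $Q$ be the Levi form of $-\log\delta$. Write a $(1,0)$-vector as $V=V_0+aN$, where $\partial\delta(V_0)=0$, $\partial\delta(N)=1$ and $N$ is bounded. Since $Q(V_0)\ge0$,
$$
Q(V)\ge\frac{|a|^2}{\delta^2}-C\frac{|a||V|}{\delta}\ge\frac{|a|^2}{2\delta^2}-C|V|^2.
$$
Together with (0.1) this gives $Q(V)\ge\eta|a|^2/\delta^2$ for some $\eta>0$, which says that $-\delta^\eta$ is plurisubharmonic. The same holds for $\delta'$. The Hopf lemma, applied to $-(\delta\circ f^{-1})^\eta$ and to $-(\delta'\circ f)^\eta$, now gives (1.2). \qed
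\enddemo

\proclaim{Lemma 1.3} If one of $M$, $M'$ is not Levi-flat, then {\rm (i)} holds.
\endproclaim

\demo{Proof} We first show that if $M$ is not Levi-flat, it contains no germ of a complex curve. Such a germ is a piece of the Segre variety of each of its points. Locally the Segre varieties are graphs over a fixed disc, and those contained in $M$ meet a transversal arc of $M$ in a real-analytic subset. This subset is discrete, since otherwise $M$ would be Levi-flat. So the union $S$ of all the germs is empty or a compact smooth curve.

Suppose that $S\ne\emptyset$. Take coordinates $(z,w)$ with $S=\{w=0\}$, so that $\delta=\re(a(z)w)+O(|w|^2)$ with $a\ne0$. Replace $w$ by $\epsilon w$ in (0.1) and let $\epsilon\to0$. We find that the Levi form of $-\log\re(aw)$ is at least $c|dz|^2$. Given $z_0$, choose an affine holomorphic function $P$ with $\im(\log a-P)=O(|z-z_0|^2)$. On the curve $w=e^{-P(z)}$ we have
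$$
-\log\re(aw)=-\log|a|+\re P+O(|z-z_0|^4).
$$
Hence $-\log|a|$ is strictly subharmonic, and the normal bundle of $S$ has positive degree. This is impossible, because $\partial\delta$ is a nowhere vanishing section of its dual.

By symmetry we may assume that $M'$ is not Levi-flat. We claim that, for some $\alpha>0$ and all small $\epsilon$, a holomorphic disc $\psi\:\Delta\to\{0<\delta'\le\epsilon\}$ satisfies
$$
|\psi'(0)|_{\omega'}\le C\epsilon^\alpha.\tag 1.3
$$
Since $M'$ contains no nonconstant entire curve, Brody's lemma bounds $|\psi'|_{\omega'}$ on $\frac12\Delta$. So $\psi$ maps a disc of fixed radius into a coordinate ball in which $M'$ has a real-analytic defining function $\rho$. We now argue as in \cite{E, Lemma 4.1}. Let $k$ bound the order of contact of smooth complex curves with $M'$. The $k$-jet of $\rho\circ\psi$ at $0$ is a real-analytic function of the $k$-jet of $\psi$, and it vanishes only if $\psi'(0)=0$. By the \L ojasiewicz inequality, a positive power of its norm dominates $|\psi'(0)|$. This norm is $O(\epsilon^{1/2})$, by interpolation between $|\rho\circ\psi|\le C\epsilon$ and the bounds for the derivatives of order $2k$. This proves (1.3).

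Apply (1.2) and (1.3) to the images of coordinate discs of radius $c\delta$. We obtain $|df|\le C\delta^{\alpha\eta-1}$, so $f$ is H\"older continuous on $\overline D$. If $M$ were Levi-flat, we could apply them also to the discs $t=\text{const}$ of a box. Then $\partial f/\partial x$ would tend to zero on $M$ and so vanish identically, which is absurd. Thus neither boundary contains a complex curve. By \cite{DP2}, a continuous CR map between real-analytic hypersurfaces of $\CC^n$ that contain no complex curves extends holomorphically. The same reasoning applies to $f^{-1}$. \qed
\enddemo

From now on $M$ and $M'$ are Levi-flat. We cover each by a finite atlas of boxes that are relatively compact in larger boxes. A box {\it at} a point $q$ is a member of the atlas containing a ball of fixed $\omega$-radius about $q$. Give the collar the metric
$$
g=\omega+\delta^{-2}\,i\partial\delta\wedge\overline\partial\delta.
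$$
In a box it is comparable to $y^{-2}|dt|^2+|dx|^2$.

\proclaim{Lemma 1.4} {\rm (a)} Every holomorphic map $\CC\to M$ is constant.

\noindent{\rm (b)} Near $M$, the differential $df$ and its inverse are bounded with respect to $g$ and $g'$.
\endproclaim

\demo{Proof} (a) Such a map takes values in a leaf. On a leaf of $M$ the functions $\phi$ of two boxes differ by the locally constant function $\log\tau'$. After adding constants, their pull-backs therefore glue to a function $\Phi$ on $\CC$. As $y^{-\eta}\delta^\eta=e^{\eta\phi}$, Lemma 1.2 shows that $e^{\eta\Phi}$ is superharmonic. Being positive, it is constant. But $-\phi$ is strictly subharmonic on the leaves, so the map is constant.

(b) We claim that holomorphic discs $\psi$ with values in a thin collar of $M'$ satisfy $|\psi'(0)|_{g'}\le C$. If not, Brody's lemma gives maps $\psi_k$, on discs of radii tending to infinity, with
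$$
|\psi_k'|_{g'}\le2,\qquad|\psi_k'(0)|_{g'}=1,\qquad\sup\,\delta'\circ\psi_k\to0.
$$
By (a), a subsequence converges to a constant. In a box around the limit point, $(x'\circ\psi_k)'(0)\to0$. Also $t'\circ\psi_k$ maps larger and larger discs into $\HH$, so its hyperbolic derivative at $0$ tends to zero. Hence $|\psi_k'(0)|_{g'}\to0$, a contradiction.

Every $g$-unit vector at $q$ is the derivative of a holomorphic disc of fixed radius on which $\delta\le C\delta(q)$. By (1.2) and the claim, $df$ is bounded. The same holds for $f^{-1}$. \qed
\enddemo

By (a), all leaves of $M$ are covered by $\HH$. Candel's theorem \cite{Ca} then says that their Poincar\'e metrics, together with the derivatives along the leaves, are continuous on $M$. In particular they are comparable to $\omega$. After smoothing this metric, we may assume that $\omega$ has negative curvature along the leaves near $M$. In other words, in each box
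$$
\log|\partial/\partial x|_\omega-c|x|^2\quad\text{is subharmonic in $x$.}\tag 1.4
$$

For $q$ in a collar, let $s(q)$ be the $g'$-distance from $df(V)$ to $T\Cal F'$, where $V$ is a $g$-unit vector tangent to $\Cal F$ at $q$.

\proclaim{Lemma 1.5} One of the following holds.
\medskip
\noindent{\rm (A)} $s\to0$ at $M$, and in each box $y\,|\partial f/\partial t|_{\omega'}\to0$ as $y\to0$.

\noindent{\rm (B)} $s$ is bounded away from zero in a collar.
\endproclaim

\demo{Proof} Let $q_k\to p\in M$ and $f(q_k)\to p'\in M'$. Let $\pi\:\HH\to M$ be the universal covering of the leaf through $p$, with $\pi(i)=p$. Extend $\pi$ to a local diffeomorphism $\Pi$ from a neighbourhood of $\{0\}\times\HH$ in $\CC\times\HH$ to $X$. Take the coordinate $t$ of a box centred at $p$. Since $\HH$ is simply connected, $t\circ\Pi$ continues along $\{0\}\times\HH$ to a function $T$ which is locally related to the coordinate $t$ of any box as in (1.1). Together with the projection $v$ to $\HH$, it gives smooth coordinates $(T,v)$ near $\{0\}\times\HH$. In these coordinates write $q_k=\Pi(T_k,v_k)$, with $(T_k,v_k)\to(0,i)$, and put
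$$
\Psi_k(u,v)=\Pi(\re T_k+u\im T_k,\ v).
$$
For large $k$, the map $\Psi_k$ sends any given compact subset of $\HH^2$ into $D$, and it sends the curves $u=\text{const}$ into leaves of $\Cal F$. In any box along the leaf there are real numbers $a_k$ and a constant $a>0$ such that, locally in $C^\infty$,
$$
\left(\frac{t\circ\Psi_k-a_k}{\im T_k},\ x\circ\Psi_k\right)\longrightarrow\bigl(au,\ x(\pi(v))\bigr).\tag 1.5
$$
In particular, on each compact set $\Psi_k^*g$ is eventually comparable to the Poincar\'e metric of $\HH^2$, with constants that depend only on $D$.

Define $\Psi_k'$ in the same way from the points $f(q_k)$. By Lemma 1.4(b), on any given ball of $\HH^2$ and for large $k$, we can lift $f\circ\Psi_k$ through $\Psi_k'$ along geodesics. This gives maps $F_k$ with
$$
\Psi_k'\circ F_k=f\circ\Psi_k,\qquad F_k(i,v_k)=(i,v_k'),
$$
whose differentials are uniformly bounded above and below. A subsequence converges locally uniformly to a map $F\:\HH^2\to\HH^2$. In the coordinates (1.5) the map $f$ is holomorphic, so $F$ is holomorphic and the derivatives converge as well. As $dF$ is bounded below, $F$ is a covering and hence an automorphism. It therefore either preserves the two factors or exchanges them.

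In the first case $s(q_k)\to0$. Moreover, by (1.5) the vector $y\,\partial/\partial t$ corresponds in the limit to $\partial/\partial u$, and the limit of $(\Psi_k')^*\omega'$ vanishes on the first factor. So $y\,|\partial f/\partial t|_{\omega'}\to0$ along $q_k$. In the second case $\liminf s(q_k)\ge c_0$, where $c_0>0$ does not depend on the sequence.

It follows that $s$ omits the value $c_0/2$ in some collar. Since the collar is connected, the same case occurs for all sequences. \qed
\enddemo

We also need a maximum principle along the leaves. Fix a small $r>0$. For $q$ near $M$, let $\Delta_q$ be the disc $\{t=t(q),\ |x-x(q)|\le r\}$ in a box at $q$.

\proclaim{Lemma 1.6} Let $b>0$, and let $m\ge0$ be a bounded function on a collar. Suppose that for each $q$ near $M$ there is a holomorphic vector field $V_q$ on $\Delta_q$, tangent to it, such that $|V_q|_\omega=m+O(\delta^b)$ on $\Delta_q$, uniformly in $q$. Then $m=O(\delta^b)$.
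\endproclaim

\demo{Proof} Suppose that $m=O(\delta^a)$ with $0\le a<b$. For $0<\kappa\le b-a$ and $\epsilon>0$ put
$$
W=\delta^a(\delta+\epsilon)^\kappa,\qquad S=\sup\,m/W<\infty.
$$
On $\Delta_q$ the function $-\log\delta$ is subharmonic. Since $y$ is constant there, the Laplacian of $\log(\delta+\epsilon)$ is bounded independently of $q$ and $\epsilon$. So by (1.4), if $\kappa$ is at most some $\kappa_0$ that does not depend on $a$, then
$$
\log\bigl(|V_q|_\omega/W\bigr)-\tfrac c2|x-x(q)|^2
$$
is subharmonic on $\Delta_q$. As $W\ge\delta^b$, we obtain
$$
m(q)/W(q)\le e^{-cr^2/2}(S+C)+C
$$
for $q$ near $M$. Away from $M$ the ratio $m/W$ is bounded independently of $\epsilon$. Hence so is $S$, and letting $\epsilon\to0$ gives $m=O(\delta^{a+\kappa})$. Starting from $a=0$, we reach $b$ in finitely many steps. \qed
\enddemo

We will apply the lemma to line fields. If a line field is spanned in a box by $\partial/\partial t-\sigma\,\partial/\partial x$, call
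$$
y\,|\sigma|\,|\partial/\partial x|_\omega
$$
its {\it slope}. Under (1.1) we have
$$
\xi_x\sigma=\tau'\tilde\sigma+\xi_t,\qquad|\partial/\partial x|_\omega=|\xi_x|\,|\partial/\partial\tilde x|_\omega,\qquad\tilde y=y|\tau'|(1+O(y^2)).\tag 1.6
$$
So a bounded slope changes by $O(\delta)$ from one box to another.

\proclaim{Proposition 1.7} In case {\rm (A)}, $f$ maps $\Cal F$ to $\Cal F'$, and {\rm (i)} holds.
\endproclaim

\demo{Proof} Fix $x$ in a box. The class $\nu(t)$ of $\partial f/\partial x$ modulo $T\Cal F'$ is a holomorphic section of the pull-back of the normal bundle of $\Cal F'$. Measure it with a metric that is smooth across $M'$. By Lemma 1.4(b) and (1.2),
$$
\|\nu\|\le C\delta'\circ f\le Cy^\eta.
$$
By (A), for small $y$,
$$
\Delta\log\|\nu\|\ge-C|\partial f/\partial t|^2_{\omega'}\ge-\frac{\eta}{2y^2}.
$$
Thus $\log\|\nu\|-\frac\eta2\log y$ is subharmonic and tends to $-\infty$ along a segment of the real axis. It is therefore identically $-\infty$. So $f$ maps $\Cal F$ to $\Cal F'$.

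Next we prove continuity. For $q$ near $M$, take a box at $f(q)$ and put $h=x'\circ f$. If $r$ is small, Lemma 1.4(b) shows that $h$ is defined near $\Delta_q$ and that
$$
|\partial_xh|\ge c,\qquad y|\partial_th|\le C,\qquad y|\partial_t(t'\circ f)|\le C\delta'\circ f\le C\delta^\eta.\tag 1.7
$$
The kernel of $dh$ has $\sigma=\partial_th/\partial_xh$, so its slope is bounded. A change of the box in $D'$ adds to $\sigma$ a bounded multiple of $\partial_t(t'\circ f)$, and hence changes the slope by $O(\delta^\eta)$. Let $m(q)$ be the slope at $q$ for some choice of boxes. Lemma 1.6, with $V_q=y\sigma\,\partial/\partial x$, gives $m=O(\delta^\eta)$. Together with (1.7) this shows that $|df|\le C\delta^{\eta-1}$ with respect to $\omega$ and $\omega'$. So $f$ is H\"older continuous on $\overline D$.

Near a point of $M$ we can now write $f=(a(t),h(t,x))$. The function $a$ is real on the real axis and extends by Schwarz reflection. By (1.1) for $D'$, two of the functions $h$ are related by $\tilde h=\xi'(a(t),h)$. By (1.7), $\partial_xh\ne0$ on $M$. Proposition 1.1 therefore extends $h$ across $M$.

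Since $f^{-1}$ also preserves the foliations, it falls under case (A) and extends too. \qed
\enddemo

For the rest of the proof we assume (B). By Proposition 1.7, $f^{-1}$ then satisfies (B) as well. Put $\Cal G=f^*\Cal F'$.

\proclaim{Lemma 1.8} $M$ is covered by boxes in which the leaves of $\Cal G$ are the curves $x=\text{\rm const}$.
\endproclaim

\demo{Proof} By (B) and Lemma 1.4(b), the $g$-angle between $\Cal F$ and $\Cal G$ is bounded below. So in any box $\Cal G$ is spanned by $\partial/\partial t-\sigma\,\partial/\partial x$, with $\sigma$ holomorphic and with bounded slope. Lemma 1.6, with $b=1$, shows that $\sigma$ itself is bounded. By Cauchy's estimates so is $\partial_x\sigma$.

Given $p\in M$, fix $t_*\in\HH$ close to $t(p)$. For $(t,x)\in D$ near $p$, let $h(t,x)$ be the value at $t_*$ of the solution of $dx/dt=-\sigma$ through $(t,x)$. Then $h$ is holomorphic, Lipschitz and constant on the leaves of $\Cal G$, and $\partial_xh$ is bounded away from zero.

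Suppose that two such functions are defined near $q\in M$. Construct a third one, $h_0$, using a point $t_*$ very close to $t(q)$. Each of the first two has the form $h(t_*,h_0)$ near $q$, and so is a locally biholomorphic function of $h_0$. Hence they are holomorphic functions of each other. By Proposition 1.1 the functions $h$ extend across $M$, and $(t,h)$ are the required coordinates. \qed
\enddemo

We call such boxes {\it product boxes}. By symmetry $M'$ is covered by product boxes, in which $f_*\Cal F$ is given by $x'=\text{const}$.

\proclaim{Proposition 1.9} In case {\rm (B)}, {\rm (ii)} holds.
\endproclaim

\demo{Proof} A box of $D$ gives a metric $|dt|/y$ of curvature $-1$ on the local leaf space of $\Cal F$. By (1.6), two such metrics have ratio $1+O(\delta^2)$. We will correct them to a single metric.

Take a product box $(t',x')$ of $D'$ and identify $D$ with $D'$ by $f$. Then $t$ is locally a function of $x'$ alone. Put
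$$
\lambda(t',x')=\log\left(\frac1y\left|\frac{dt}{dx'}\right|\right),
$$
computed in any box of $D$ at the point in question. If $t_1'$ and $t_2'$ are at hyperbolic distance at most $1$ in $\HH$, then
$$
|\lambda(t_1',x')-\lambda(t_2',x')|\le C\delta(t_1',x')^2.\tag 1.8
$$
Indeed, the geodesic joining them is a path of bounded $g$-length in a leaf of $\Cal F$. Along it $\delta$ varies by a bounded factor. The path splits into a bounded number of arcs, each contained in one box of $D$, and on each arc the expression for $\lambda$ in that box is constant.

Summing (1.8) along vertical lines and using (1.2), we find that
$$
\lambda(t',x')=\lambda^*(\re t',x')+O\bigl((\im t')^{2\eta}\bigr)\tag 1.9
$$
for some function $\lambda^*$. We claim that $\lambda^*$ does not depend on $\re t'$. Fix $x'$, and consider the points $z_{n,j}=(2^{-n}(j+i),x')$, with $n,j$ integers, that lie in a slightly smaller box. Their mutual $g'$-distances are bounded below. By Lemma 1.4(b) they are the centres of disjoint $g$-balls of a fixed radius. The ball about $z_{n,j}$ has $\omega$-volume at least $c\delta(z_{n,j})^2$, and $D$ has finite volume. Hence
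$$
\sum_{n,j}\delta(z_{n,j})^2<\infty.
$$
For real $s_1$, $s_2$, estimate (1.8) now gives
$$
|\lambda(s_1+i2^{-n},x')-\lambda(s_2+i2^{-n},x')|\le C\sum_j\delta(z_{n,j})^2\longrightarrow0\qquad(n\to\infty),
$$
which proves the claim.

For fixed $t'$, a small disc of fixed radius in the variable $x'$ lies in a single box of $D$. So by (1.9), $\lambda^*$ is locally a uniform limit of solutions of $\Delta\lambda=e^{2\lambda}$. Therefore
$$
\mu=e^{\lambda^*(x')}|dx'|
$$
is a smooth metric of curvature $-1$. The metrics obtained from two product boxes depend only on $x'$ and agree on $M'$ by (1.9), so they coincide near $M'$. Thus $\mu$ is a transverse metric for $\Cal F$, defined on a whole collar and constant along the leaves.

In a box of $D$ it is therefore a metric on a half-disc in the variable $t$, and by (1.9)
$$
\mu=(1+o(1))\,|dt|/y\qquad\text{as $y\to0$}.
$$
By Liouville's theorem $\mu=|du|/\im u$ for a holomorphic function $u(t)$ with values in $\HH$. We now use the reflection principle of \cite{KRR}: if the hyperbolic derivative of a holomorphic self-map of the disc tends to $1$ along an open boundary arc, then the map extends holomorphically across the arc and takes it into the circle. So $u$ extends across the real axis as a map to $\PP^1$, with real values on the axis. It is locally biholomorphic there, because it maps the upper half-disc into $\HH$.

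Interchanging $D$ and $D'$, we obtain a transverse metric $\mu'$ of curvature $-1$ for $\Cal G$. In a product box of $D$ it equals $|dv|/\im v$ for a locally biholomorphic function $v(x)$. The pairs $(u,v)$ are charts near $M$. Each of $u$, $v$ is determined by its metric up to $\PSL$, so $D$ is of bidisc type. The charts $(u',v')$ near $M'$ are obtained in the same way, with $u'$ coming from $\mu'$ and $v'$ from $\mu$. Hence $f$ exchanges the factors.

Finally, in a product box of $D$ the vector $\partial f/\partial t$ is tangent to $\Cal F'$, and on such vectors $g'$ is comparable to $\omega'$. By Lemma 1.4(b), $y\,|\partial f/\partial t|_{\omega'}\ge c$. If $f$ had a limit at a point of $M$, Cauchy's estimate would make this quantity tend to zero there.

The proposition, and with it the theorem, is proved. \qed
\enddemo

\demo{Proof of Corollary 1} Suppose that (ii) holds. Then $\Cal F$ and $\Cal G$ split the tangent bundle of $X$ near $M$, and the projection onto $T\Cal F$ is a non-scalar holomorphic endomorphism. If $X=\PP^2$, the components of $X\setminus M$ are Stein \cite{T}, so by Hartogs' theorem this endomorphism extends to $\PP^2$. This is impossible, as all endomorphisms of $T\PP^2$ are scalar.

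The curves $v=\text{const}$ cut out on $M$ a flow with the invariant transverse metric $|dv|/\im v$. By \cite{Cr}, a closed oriented 3-manifold carrying such a flow is a Seifert manifold or a torus bundle.

If $f_1$ and $f_2$ do not extend, then by Lemma 1.8 the pull-backs of the two Levi foliations extend across $M$ and are transverse to $\Cal F$. The $g$-angle between them is therefore $O(\delta)$. By Lemma 1.4(b), $f_2\circ f_1^{-1}$ cannot satisfy (B). \qed
\enddemo

\heading 2. Proof of Proposition 1.1\endheading

By compactness, finitely many of the functions $h_j$ and $G$ suffice to cover $M$ and the overlaps. We take the corresponding boxes, slightly shrunk, as our atlas. Two of the functions are then related by
$$
h(t,x)=G\bigl(t,\tilde h(\tau(t),\xi(t,x))\bigr),\tag 2.1
$$
where $G$ is holomorphic and bounded by a constant $C_0$ on a bidisc of fixed radius about the relevant point.

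We first show that the functions $h$ are smooth up to $M$. For a non-integer $a>0$, consider the estimates
$$
|\partial_t^k\partial_x^lh|\le C_{k,l}\,y^{\min(a-k,0)},\qquad k,l\ge0,\tag 2.2
$$
understood locally near each point of $M$. By H\"older continuity and Cauchy's estimates they hold for some $a\in(0,1)$. Suppose that they hold for $a$, and let $b$ be a non-integer with $a<b\le\min(2a,a+1)$.

Fix $k>b$ and differentiate (2.1) $k$ times in $t$. Writing $G_2$ for the derivative of $G$ in its second argument, we get
$$
\partial_t^kh=G_2\,(\tau')^k\,\partial_{\tilde t}^k\tilde h+R_k,\qquad\partial_xh=G_2\,\xi_x\,\partial_{\tilde x}\tilde h.
$$
Here $R_k$ is a sum of bounded multiples of products $\prod_\nu\partial_{\tilde t}^{k_\nu}\partial_{\tilde x}^{l_\nu}\tilde h$, with $\sum k_\nu\le k$ and every $k_\nu<k$. Multiply such a product by $y^k$. By (2.2) the result is $O(y^k)$ if no $k_\nu$ exceeds $a$, is $O(y^{a+1})$ if exactly one does, and is $O(y^{2a})$ otherwise. Hence $y^kR_k=O(y^b)$.

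Consider the vector fields
$$
y^k\,\frac{\partial_t^kh}{\partial_xh}\,\frac{\partial}{\partial x}.
$$
They are holomorphic along the leaves and have length $O(y^a)$. By the above and (1.6), their lengths in two boxes differ by $O(y^b)$. Lemma 1.6 gives $\partial_t^kh=O(y^{b-k})$ for every $k>b$. Integration in $y$ and Cauchy's estimates in $x$ now yield (2.2) with $b$ in place of $a$. Repeating this step, we obtain (2.2) for arbitrarily large $a$. So $h$ is smooth up to $M$.

It remains to show that the Taylor series of $h$ in $t$ converges. For $q\in M$ and a box at $q$, translate the coordinates so that $q=(0,0)$, and multiply $t$ by a positive constant so that $\phi(q)=0$. In these normalized coordinates put
$$
H_k(x)=\frac1{k!}\,\partial_t^kh(0,x).
$$
These functions are holomorphic for $|x|\le r$. The function $-\phi(0,x)$ is uniformly strictly subharmonic and vanishes at $0$. So there are $\kappa>0$ and $r_0\in(0,r)$, independent of $q$, such that the Poisson integral of $\phi(0,\cdot)$ over the circle $|x|=r$ is at most $-4\kappa$ for $|x|\le r_0$. Let $A_k$ be the supremum of $|H_k(x)|$ over $|x|\le r_0$, all $q\in M$ and all boxes at $q$. It is finite by the first part of the proof.

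We claim that, for a sufficiently small $\epsilon>0$ and a sufficiently large $R_0$, both independent of $k$, the conditions
$$
R\ge R_0,\qquad A_j\le\epsilon R^j\quad(1\le j\le k)\tag 2.3
$$
imply
$$
A_k\le C_0e^{-2\kappa k}R^k.\tag 2.4
$$

Fix $q$ and a point $\tilde q=(0,x)$ with $|x|=r$. Write (2.1) using normalized coordinates at $\tilde q$. Then
$$
\tau(0)=0,\qquad\xi(0,x)=0,\qquad\tau'(0)=e^{\phi(0,x)}.
$$
The coefficient $H_k(x)$ does not change if we replace $\tilde h$ in (2.1) by its Taylor polynomial
$$
P(\tilde t,\tilde x)=\sum_{j=0}^k\tilde H_j(\tilde x)\,\tilde t^{\,j}.
$$
Let $t$ range over the full complex disc $|t|\le e^{-2\kappa-\phi(0,x)}/R$. If $R_0$ is large, then $|\tau(t)|\le e^{-\kappa}/R$ and $|\xi(t,x)|\le C/R\le r_0$. By (2.3),
$$
\bigl|P(\tau(t),\xi(t,x))-\tilde h(\tilde q)\bigr|\le\frac CR+\frac{\epsilon}{e^\kappa-1}.
$$
For small $\epsilon$ and large $R_0$, the function $G(t,P(\tau,\xi))$ is therefore holomorphic and bounded by $C_0$ on this disc. Cauchy's inequality gives
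$$
\log|H_k(x)|\le\log C_0+k\bigl(\log R+2\kappa+\phi(0,x)\bigr),\qquad|x|=r.
$$
Since $\log|H_k|$ is subharmonic, taking Poisson integrals proves (2.4).

Let $R(k)$ be the least $R$ satisfying (2.3). If $k$ is so large that $C_0e^{-2\kappa k}<\epsilon$, then (2.4) gives the strict inequality $A_k<\epsilon R(k)^k$. By minimality, $R(k)=R(k-1)$. So the sequence $R(k)$ is eventually constant, and $A_k\le\epsilon R^k$ for one $R$ and all $k\ge1$.

Thus the series $\sum H_k(x)t^k$ converges in a neighbourhood of $q$. The bounds hold at all nearby points of $M$, so by Taylor's formula the sum equals $h$ for real $t$. By boundary uniqueness it also equals $h$ in $D$ near $q$. This is the required extension. \qed

\heading 3. Proof of Corollary 2\endheading

In Example 1, fix $\Sigma$ and a simple closed geodesic on it, of length $\ell$. Obtain $\Sigma'$ from the mirror image of $\Sigma$ by shrinking this geodesic to length $\epsilon$, keeping the other Fenchel--Nielsen coordinates fixed. We will show that
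$$
0<\operatorname{DF}(D')\le\frac\epsilon\ell,\qquad\operatorname{DF}(D)\ge\frac{c}{\log^4(1/\epsilon)},\tag 3.1
$$
where constants now depend only on $\Sigma$ and the chosen geodesic. The corollary follows by letting $\epsilon\to0$.

The index of $D'$ is positive by (0.1) and Lemma 1.2. Suppose that $-(\delta')^\eta$ is plurisubharmonic near $M'$ for some defining function $\delta'=e^\phi\im u$. After a conjugation, the element of $\Gamma$ that represents our geodesic acts on the covering of $X'$ by $(u,v)\mapsto(e^\ell u,e^\epsilon v)$. The function
$$
\Theta(v)=e^{\eta\phi(0,v)}=\lim_{y\to0}y^{-\eta}\,\delta'(iy,v)^\eta
$$
is positive and superharmonic on $\HH$. Invariance of $\delta'$ gives $\Theta(e^\epsilon v)=e^{-\eta\ell}\Theta(v)$. On the other hand, comparison with the Green function shows that $R\,\Theta(iR)$ is bounded away from zero as $R\to\infty$. Hence $\eta\ell\le\epsilon$, which is the first part of (3.1).

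For the second part, let $E=\int_\Sigma|dw|^2$, where $w$ is the harmonic map of Example 1. The collar of the short geodesic in $\Sigma'$ has width $2\log(1/\epsilon)+O(1)$. Its complement stays uniformly bi-Lipschitz to the complement of the corresponding collar in $\Sigma$. So the homotopy class of $w$ contains a map with Lipschitz constant $O(\log(1/\epsilon))$. Since $w$ minimizes energy,
$$
E\le C\log^2(1/\epsilon).\tag 3.2
$$

We improve the defining function (0.3) by averaging $\log\delta$ in the variable $v$. Use a smooth, compactly supported, radial probability kernel on $\HH$ which is positive on the closed ball of radius $\operatorname{diam}\Sigma$. The result is again $\Gamma$-invariant and gives a defining function $\tilde\delta=e^{\tilde\phi}\im u$, where $\tilde\phi$ is the average of $\phi$.

Let $u$ be real. As $|d\phi|\le|dw|$, we have $|d\tilde\phi|^2\le CE$. The Jacobian of $w$ is at most $|dw||\beta|$ in absolute value. So for any fundamental domain $F$ of $\Gamma$,
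$$
\operatorname{Area}(\Sigma')^2\le E\int_F|\beta|^2,
$$
and the area on the left depends only on the genus. Radial averaging commutes with the Laplacian, and each ball of radius $\operatorname{diam}\Sigma$ contains a fundamental domain. Therefore (0.4) gives $-\Delta\tilde\phi\ge c/E$.

The function $-\tilde\delta^\eta$ is strictly plurisubharmonic wherever the squared length of $\partial\log\tilde\delta$ in the metric $\ddb(-\log\tilde\delta)$ is less than $1/\eta$. By (0.2), this squared length tends at $M$ to
$$
1+\frac{|d\tilde\phi|^2}{-\Delta\tilde\phi}\le1+CE^2.
$$
Thus $\operatorname{DF}(D)\ge(1+CE^2)^{-1}$, and (3.2) gives the second part of (3.1). \qed

\Refs
\widestnumber\key{KRR}

\ref\key AY \by M. Adachi and J. Yum \paper Diederich--Forn\ae ss and Steinness indices for abstract CR manifolds \paperinfo arXiv:2003.01330\endref

\ref\key B \by D. E. Barrett \paper Biholomorphic domains with inequivalent boundaries \jour Invent. Math. \vol 85 \yr 1986 \pages 373--377\endref

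\ref\key Ca \by A. Candel \paper Uniformization of surface laminations \jour Ann. Sci. \'Ecole Norm. Sup. \vol 26 \yr 1993 \pages 489--516\endref

\ref\key Cg \by C. Canales Gonz\'alez \paper Levi-flat hypersurfaces and their complement in complex surfaces \jour Ann. Inst. Fourier \vol 67 \yr 2017 \pages 2423--2462\endref

\ref\key Cr \by Y. Carri\`ere \paper Flots riemanniens \jour Ast\'erisque \vol 116 \yr 1984 \pages 31--52\endref

\ref\key CG \by M. Commichau and H. Grauert \paper Das formale Prinzip f\"ur kompakte komplexe Untermannigfaltigkeiten mit 1-positivem Normalenb\"undel \jour Ann. of Math. Stud. \vol 100 \yr 1981 \pages 101--126\endref

\ref\key DF \by K. Diederich and J. E. Forn\ae ss \paper Proper holomorphic maps onto pseudoconvex domains with real-analytic boundary \jour Ann. of Math. \vol 110 \yr 1979 \pages 575--592\endref

\ref\key DO1 \by K. Diederich and T. Ohsawa \paper Harmonic mappings and disc bundles over compact K\"ahler manifolds \jour Publ. Res. Inst. Math. Sci. \vol 21 \yr 1985 \pages 819--833\endref

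\ref\key DO2 \bysame \paper On the displacement rigidity of Levi flat hypersurfaces---the case of boundaries of disc bundles over compact Riemann surfaces \jour Publ. Res. Inst. Math. Sci. \vol 43 \yr 2007 \pages 171--180\endref

\ref\key DP1 \by K. Diederich and S. Pinchuk \paper Proper holomorphic maps in dimension 2 extend \jour Indiana Univ. Math. J. \vol 44 \yr 1995 \pages 1089--1126\endref

\ref\key DP2 \bysame \paper Regularity of continuous CR maps in arbitrary dimension \jour Michigan Math. J. \vol 51 \yr 2003 \pages 111--140\endref

\ref\key E \by A. Edigarian \paper On the extension of proper holomorphic mappings between domains with real-analytic boundaries \paperinfo arXiv:2612.38749\endref

\ref\key F \by C. Fefferman \paper The Bergman kernel and biholomorphic mappings of pseudoconvex domains \jour Invent. Math. \vol 26 \yr 1974 \pages 1--65\endref

\ref\key G \by \'E. Ghys \paper Rigidit\'e diff\'erentiable des groupes fuchsiens \jour Publ. Math. IH\'ES \vol 78 \yr 1993 \pages 163--185\endref

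\ref\key KRR \by D. Kraus, O. Roth and S. Ruscheweyh \paper A boundary version of Ahlfors' lemma, locally complete conformal metrics and conformally invariant reflection principles for analytic maps \jour J. Anal. Math. \vol 101 \yr 2007 \pages 219--256\endref

\ref\key OS \by T. Ohsawa and N. Sibony \paper Bounded p.s.h. functions and pseudoconvexity in K\"ahler manifold \jour Nagoya Math. J. \vol 149 \yr 1998 \pages 1--8\endref

\ref\key P \by S. Pinchuk \paper The scaling method and holomorphic mappings \jour Proc. Sympos. Pure Math. \vol 52, Part 1 \yr 1991 \pages 151--161\endref

\ref\key RS \by R. Remmert and K. Stein \paper Eigentliche holomorphe Abbildungen \jour Math. Z. \vol 73 \yr 1960 \pages 159--189\endref

\ref\key SY \by R. Schoen and S.-T. Yau \paper On univalent harmonic maps between surfaces \jour Invent. Math. \vol 44 \yr 1978 \pages 265--278\endref

\ref\key T \by A. Takeuchi \paper Domaines pseudoconvexes infinis et la m\'etrique riemannienne dans un espace projectif \jour J. Math. Soc. Japan \vol 16 \yr 1964 \pages 159--181\endref

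\ref\key Y \by J. Yum \paper Invariance of Diederich--Fornaess index \paperinfo arXiv:1702.02301\endref

\endRefs
\enddocument
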